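\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Exp}{\operatorname{Exp}_{q_e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A sharp criterion for symmetry breaking]{A sharp criterion for symmetry breaking in simple mechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branches of relative equilibria with finite isotropy, or with a prescribed isotropy algebra, are obtained from a positivity condition on the Hessian of the augmented potential. The symmetry breaking modes may have arbitrary multiplicities, resonances, and degeneracies. For toral symmetry groups the branches are global, and the condition is necessary for the linearization to force bifurcation. For such groups and generic Hessians, the isotropy groups that bifurcate are determined exactly.
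\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask when a symmetric relative equilibrium $z_e$ of a simple mechanical system, with compact connected symmetry group $G$, gives rise to a branch of relative equilibria with less symmetry. Suppose that the momentum of $z_e$ is regular, so that its isotropy group $H$ lies in a maximal torus $\T$, and that $\dim H>0$. Let $q_e$ be the base point of $z_e$, let $\xi$ be a velocity, and let $L(\xi)$ be the Hessian of the augmented potential normal to $\T\cdot q_e$. Assume that $L(\xi)$ is nondegenerate on the $H$-fixed vectors. We prove that a connected branch of relative equilibria with finite isotropy emanates from $z_e$ as soon as \emph{the Lie algebra of $H$ acts faithfully on the positive eigenspace of $L(\xi)$}, weights proportional to roots of $G$ being left out. There is a similar statement for every isotropy algebra. Nothing is assumed about higher order terms, multiplicities, resonances, or the way in which eigenvalues cross zero. If $G=\T$, the branch is global. The criterion is then also sharp: if it fails along a family $\ft\cdot q_e$ of relative equilibria, some system with the same linearization has no such branch.

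The method is as follows. The velocity of $z_e$ can be changed by any element of the Lie algebra $\fh$ of $H$, and the Morse index of $L$ jumps across finitely many affine hyperplanes of $\fh$. At a vertex of this arrangement we blow up the critical point equation and add a constraint on the locked inertia tensor that excludes unwanted continuous symmetry. This gives a one-form on an orbifold, whose index is computed from the jumps. The difficulty is that resonant modes can cancel each other in the index. We show that cancellation at all vertices would make an explicit Hessian determinant vanish identically, and we rule this out by a geometric argument. The mechanical form of the Hamiltonian is used here: it forces the hyperplanes to come in parallel pairs.

Our starting point is the main theorem of Birtea, Puta, Ratiu, and Tudoran \cite[Theorem 5.17]{bprt}, which extends the blow-up of the amended potential due to Hern\'andez-Gardu\~no and Marsden \cite{hm}. It assumes that $G_{q_e}\subset\T$, that all of $\ft\cdot q_e$ consists of relative equilibria, and that a nondegenerate solution of the blown-up equations is given. Our existence theorems need none of these assumptions. We show that the last one forces $H$ to be connected, and the critical modes to be simple, to cross transversally, and to have weights forming a basis of the weight lattice. It is thus a special case of the hypothesis of Theorem \ref{global}.

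For general Hamiltonian systems, bifurcation at continuous isotropy has been studied by Lyapunov--Schmidt reduction in \cite{clor}, under definiteness assumptions in \cite{or}, and for kernels of cohomogeneity one in \cite{mro}. Sommerfeld \cite{so} passes to a maximal torus, as we do. Near an equilibrium of a generic Hamiltonian she finds manifolds of relative equilibria tangent to kernels with linearly independent weights, and determines their isotropy. Our continuation argument is that of Rabinowitz \cite{ra}. When only one circle of symmetry is broken, Theorem \ref{global} is a result of the kind provided by equivariant gradient degrees \cite{da,iv}; see \cite{gpw,st} for recent one-parameter results. The new point is that all of the continuous symmetry is broken along a connected branch, without any genericity or nonresonance hypothesis.

Sections \ref{mech} and \ref{actions} contain the preliminaries. The main result, Theorem \ref{main}, is proved in \S\ref{continuous}. In \S\ref{discrete} we turn from isotropy algebras to isotropy groups, and compare our hypotheses with those of \cite{bprt}. The examples in \S\ref{examples} show that neither the condition on fixed vectors nor the exclusion of roots can be dropped, and that a resonance can prevent a finite symmetry from breaking. For non-Abelian $G$ we do not obtain a converse of the main theorem.

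\section{Relative equilibria of simple mechanical systems}\label{mech}

\subsection{Basic definitions}
Let the compact connected Lie group $G$ act by isometries on a Riemannian manifold $Q$, and let $V$ be a smooth invariant potential. We identify $\fg^*$ with $\fg$ by an invariant inner product, and $P:=T^*Q$ with $TQ$ by the metric. The Hamiltonian is $\Ham=\frac12|p|^2+V$ and the momentum map is $\J$. The {\bfi locked inertia tensor} and the {\bfi augmented potential} are given by
\[
\langle\I(q)\xi,\eta\rangle=\langle\xi_Q(q),\eta_Q(q)\rangle,\qquad V_\xi=V-\tfrac12|\xi_Q|^2 .
\]
A point $z\in P$ is a {\bfi relative equilibrium} with {\bfi velocity} $\xi$ if $X_\Ham(z)=\xi_P(z)$. Since
\begin{equation}\label{square}
\Ham-\langle\J,\xi\rangle=\tfrac12|p-\xi_Q|^2+V_\xi,
\end{equation}
this means that $z=\xi_Q(q)$ and $\dd V_\xi(q)=0$; see \cite{ma}. The velocity commutes with the momentum $\mu=\I(q)\xi$, so both lie in the Lie algebra $\ft$ of some maximal torus $\T$.

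A {\bfi branch} emanating from $z_e$ is a connected set of classes of relative equilibria in $P/G$ that contains $[z_e]$ and at least one other point. It has isotropy algebra $\fl$ if each of the other points has a representative with isotropy algebra $\fl$.

\subsection{Deformation of the metric}
For $c\ge0$, the function $\Ham^c:=\Ham+\frac c2|\J|^2$ on $T^*Q$ is the Hamiltonian of another simple mechanical $G$-system, whose metric is a Cheeger deformation \cite{ch} of the given one. We have
\begin{equation}\label{cheeger}
X_{\Ham^c}(z)-\zeta_P(z)=X_\Ham(z)-(\zeta-c\J(z))_P(z).
\end{equation}
Thus the two systems have the same relative equilibria in $T^*Q$, the velocity $\xi$ being replaced by $\xi+c\mu$. We shall use this to make velocities regular.

\section{Some results on group actions}\label{actions}

\subsection{Isotropy and velocities}

\begin{lemma}\label{isotropy}
Let $z=\xi_Q(q)$ be a relative equilibrium with regular velocity $\xi\in\ft$. If $G_z$ is Abelian or $\T_q$ is finite, then $G_z=\T_q$.
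\end{lemma}

\begin{proof}
Clearly $G_z\cap\T=\T_q$. The flow preserves isotropy groups, so $\exp(t\xi)$ normalizes $G_z$. A one-parameter group of automorphisms of a finite group, or of a compact Abelian Lie group, is trivial. In these two cases $G_z$ therefore lies in the centralizer $\T$ of $\xi$.

It remains to see that $G_z$ is finite if $\T_q$ is. By the same remark, $\operatorname{ad}_\xi$ vanishes on the center of $\fg_z$. On the semisimple part it is an inner derivation. Hence its kernel $\fg_z\cap\ft$ on $\fg_z$ is nonzero unless $\fg_z=0$.
\end{proof}

\begin{lemma}\label{bounded}
Let $z_n\to z$ be relative equilibria with velocities $\xi_n\in\ft$. After passing to a subsequence and adding elements of $\ft_{z_n}$, the $\xi_n$ converge.
\end{lemma}

\begin{proof}
We may assume that the $z_n$ lie in a linear slice $W$ for the $\T$-action at $z$. Write $\ft=\mathfrak m\oplus\ft_z$ and, as in \cite{kr}, $X_\Ham(w)=\kappa(w)_P(w)+Y(w)$, with $\kappa:W\to\mathfrak m$ smooth and $Y$ a $\T_z$-equivariant vector field on $W$. Then $\xi_n=\kappa(z_n)+\eta_n$, where $\eta_n\in\ft_z$ and $Y(z_n)=\eta_n\cdot z_n$.

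Pass to a subsequence along which, for each weight $\alpha$ of $W$, the sequence $|\alpha(\eta_n)|$ is bounded or tends to infinity. Let $\mathfrak a\subset\ft_z$ be the common kernel of the weights of the first kind. The sum of their weight spaces is the fixed space of $\mathfrak a$, to which $Y$ is tangent. So $|Y(w)'|\le C|w'|$, where the prime denotes the component in the remaining weight spaces. This forces $z_n'=0$ for large $n$. Thus $\mathfrak a\subset\ft_{z_n}$, and $\eta_n$ is bounded modulo $\mathfrak a$.
\end{proof}

\subsection{The index of a one-form on an orbifold}
Let a torus $\T$ act on a manifold $M$ with finite isotropy groups. An invariant one-form $\omega$ that vanishes on the tangent spaces to the orbits is a one-form on the orbifold $M/\T$. Each compact, relatively open subset $Y$ of its zero set has a rational {\bfi index} $\operatorname{ind}(\omega,Y)$, the localized Euler number of the cotangent bundle; see \cite{sa,cms}. As for vector fields, no orientation is needed. We use two properties.
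\begin{enumerate}
\item[\textbf{(I1)}] If $Y$ consists of nondegenerate zeros, the index is $\sum_{[m]\in Y}\pm1/|\T_m|$. The sign is that of the Jacobian determinant of $\omega$ in a slice at $m$.
\item[\textbf{(I2)}] If $\omega_s$, $s\in[s_0,s_1]$, is a smooth family and $Y$ is a compact, relatively open subset of its zero set in $(M/\T)\times[s_0,s_1]$, then $\operatorname{ind}(\omega_s,Y_s)$ does not depend on $s$.
\end{enumerate}

\section{Breaking of the continuous symmetry}\label{continuous}

\subsection{The bifurcation problem}
Let $z_e=\xi_Q(q_e)$ be a relative equilibrium with $\xi\in\ft$. Put $H:=\T_{q_e}$ and $S:=(\ft\cdot q_e)^\perp\subset T_{q_e}Q$, and define
\[
f(u,\zeta):=V_\zeta(\Exp u),\qquad u\in S\text{ small},\quad\zeta\in\ft .
\]
By the slice theorem, $\zeta_Q(\Exp u)$ is a relative equilibrium if and only if $\nabla_uf(u,\zeta)=0$, and its isotropy group in $\T$ is $H_u$. Whenever $\dd V_\zeta(q_e)=0$, let $L(\zeta)$ be the Hessian of $f(\cdot,\zeta)$ at $0$, viewed as a symmetric operator on $S$. It commutes with $H$.

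Write $S=\bigoplus S_\chi$ for the isotypic decomposition, with one character $\chi$ of $H$ chosen from each conjugate pair, and let $L_\chi$ be the blocks of $L$. The {\bfi weight} $\alpha_\chi\in\fh^*$ is defined by $\chi(\exp\eta)=e^{i\alpha_\chi(\eta)}$. If $\alpha_\chi\neq0$, then $S_\chi$ is a complex vector space, $\eta\cdot u=i\alpha_\chi(\eta)u$ on it, and $L_\chi$ is Hermitian.

\begin{lemma}\label{pencil}
For $\eta\in\fh$ and $u\in S$ we have $\dd V_{\xi+\eta}(q_e)=0$ and
\begin{equation}\label{shift}
\langle L(\xi+\eta)u,u\rangle=\langle L(\xi)u,u\rangle-2\langle\nabla_u\xi_Q,\eta\cdot u\rangle-|\eta\cdot u|^2 .
\end{equation}
In particular, if $\alpha_\chi\ne0$ there is a Hermitian operator $\Gamma_\chi$ such that
\[
L_\chi(\xi+\eta)=\ell_\chi(\alpha_\chi(\eta)),\qquad \ell_\chi(t):=L_\chi(\xi)+t\,\Gamma_\chi-t^2\operatorname{Id}.
\]
\end{lemma}

\begin{proof}
Killing fields are Jacobi fields along the geodesic $\Exp(su)$. In a parallel frame, therefore, $\eta_Q=s\,\eta\cdot u+O(s^3)$ and $\xi_Q=\xi_Q(q_e)+s\nabla_u\xi_Q+O(s^2)$. Substitute these in $V_{\xi+\eta}=V_\xi-\langle\xi_Q,\eta_Q\rangle-\frac12|\eta_Q|^2$ and use $\xi_Q(q_e)\perp S$.
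\end{proof}

The operator $\ell_\chi(t)$ is singular for only finitely many $t$. The {\bfi jump} $j_\chi(t)$ is the number of its negative eigenvalues just to the right of $t$, minus that number just to the left of $t$. Multiplicities are counted over $\mathbb C$.

\begin{lemma}\label{LS}
If $(u,\zeta)$ is close to $(0,\xi)$ and $\nabla_uf(u,\zeta)=0$, then $u$ is determined by $\zeta$ and by its orthogonal projection $e$ to $\ker L(\xi)$. Moreover $H_u=H_e$.
\end{lemma}

\begin{proof}
Apply the implicit function theorem to the component of $\nabla_uf$ in the range of $L(\xi)$. If $h\in H_e$, then $h\cdot u$ is a solution with the same projection, so $h\cdot u=u$. The other inclusion is clear.
\end{proof}

Now let $K\subset H$ be a closed subgroup such that $H/K$ is a torus of dimension $k\geq1$. Let $\fp$ be the orthogonal complement of the Lie algebra of $K$ in $\fh$. We identify the characters of $H/K$ with their weights, which form a lattice $\Lambda_K\subset\fp^*$. Then
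\[
S^K=S^H\oplus\bigoplus_{\alpha\in\Delta_K}S_\alpha
\]
for a finite set $\Delta_K\subset\Lambda_K\setminus\{0\}$. Define a rational function on $\fp$ by
\begin{equation}\label{R}
R_K(b):=\sum_B\ \prod_{\alpha\in B}\frac{j_\alpha(0)}{\alpha(b)},
\end{equation}
where $B$ runs over the subsets of $\Delta_K$ that are bases of $\fp^*$. Replacing $\alpha$ by $-\alpha$ reverses the sign of $j_\alpha(0)$, so $R_K$ is independent of these choices. We put $m_B:=[\Lambda_K:\mathbb ZB]$.

The function $f_0:=f(\cdot,\xi+\eta)|_{S^H}$ does not depend on $\eta\in\fh$. We shall use the following hypothesis.
\begin{center}
\textbf{(N)} \textit{The origin is an isolated zero of $\nabla f_0$, with Brouwer index $\iota\ne0$.}
\end{center}
It holds if $L(\xi)$ is nondegenerate on $S^H$. If $S^H=0$, we set $\iota=1$.

\subsection{The rescaled equation}
In this subsection and the next we assume \textbf{(N)} and $R_K\not\equiv0$. The gradient of $V_\zeta$, $\zeta\in\ft$, is tangent to the totally geodesic submanifold $Q^K$. So in the proofs we may replace $Q$ by the component of $Q^K$ through $q_e$, and $\T$ by $\T/K$. Then $H$ is a torus with Lie algebra $\fp$.

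Choose $a\in\fp$ on which no element of $\Delta_K$ vanishes, and choose the signs of the weights so that $\alpha(a)>0$. Call $\vartheta\in\fp^*$ {\bfi generic} if it lies in no proper subspace spanned by weights. For such $\vartheta$ put
\[
n(\vartheta):=\sum_{B:\ \vartheta\in\operatorname{cone}B}\frac1{m_B}\prod_{\alpha\in B}j_\alpha(0).
\]
Normalize Lebesgue measure so that $\Lambda_K$ has covolume one. Integration over each cone gives $\int n(\vartheta)e^{-\vartheta(b)}\,d\vartheta=R_K(b)$ for $b$ near $a$. We can therefore fix a generic $\vartheta$ with $n(\vartheta)\ne0$. Note that $\vartheta(a)>0$.

Let $\Phi(q):=\I(q)a|_\fp\in\fp^*$. On $M:=\{q\in Q\mid\T_q\text{ is finite}\}\times\fp$ consider the one-forms
\[
\omega_s:=\dd_qV_{\xi+\eta}+\langle\Phi(q)-s\vartheta,\dd\eta\rangle,\qquad s>0 .
\]
They descend to $M/\T$, and their zeros give relative equilibria. Put $o:=([q_e],0)$. Write $u=(y,x)$ with $y\in S^H$ and $x\perp S^H$.

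\begin{proposition}\label{index}
There is a compact neighborhood $\mathcal N$ of $o$ in $(Q/\T)\times\fp$ with the following property. For all small $s>0$, the solutions in $\mathcal N$ of $\dd V_{\xi+\eta}(q)=0$, $\Phi(q)=s\vartheta$ lie in $M/\T$ and in the interior of $\mathcal N$. They tend to $o$ as $s\to0$, and their total index is $\iota\,n(\vartheta)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: blow-up.} If $g$ is the metric pulled back to the slice, then $\langle\Phi(y,x),\eta\rangle=g_{(y,x)}(a\cdot x,\eta\cdot x)$. Put $s=\tau^2$ and $x=\tau v$. Multiplying the components of $\omega_s$ by positive constants, which does not change the index, we obtain
\begin{equation}\label{blown}
\Big(\nabla_yf(y,\tau v,\xi+\eta),\ \ \tau^{-1}\nabla_xf(y,\tau v,\xi+\eta),\ \ \tau^{-2}\Phi(y,\tau v)-\vartheta\Big).
\end{equation}
This is smooth at $\tau=0$, because $\nabla_xf=0$ on $x=0$ by symmetry.

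Suppose that the third component vanishes. Evaluating it on $a$ gives $|v|<C$ for a constant $C$, as long as $(y,\tau v)$ stays in a fixed small ball. Evaluating it on the isotropy algebra of $v$ shows that $\vartheta$ lies in the span of the weights occurring in $v$. Hence these weights span $\fp^*$, and $H_v$ is finite. Both facts remain true during the deformations below.

At $\tau=0$, replace $y$ by $\sigma y$ in the last two components, with $0\le\sigma\le1$. For $\sigma=0$ we get
\begin{equation}\label{model}
\Big(\nabla f_0(y),\ \ \big(\ell_\alpha(\alpha(\eta))v_\alpha\big)_{\alpha},\ \ \sum_\alpha\alpha(a)|v_\alpha|^2\alpha-\vartheta\Big).
\end{equation}
Choose $\epsilon>0$ so that $\ell_\alpha(t)$ is invertible for $0<|t|\le\epsilon|\alpha|$. If $|\eta|\le\epsilon$ and the last two components of \eqref{model} vanish, then $\alpha(\eta)=0$ for a spanning set of weights, so $\eta=0$.

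By compactness there is $r>0$ such that, for $\tau=0$, the last two components of \eqref{blown} have no common zero with $|y|\le r$ and $|\eta|=\epsilon$. We may also assume that $\nabla f_0\ne0$ for $0<|y|\le r$. Then no zero lies on the boundary of $\{|y|\le r,\ |v|\le C,\ |\eta|\le\epsilon\}$, either during the deformation in $\sigma$ or for small $\tau$. Take
\[
\mathcal N:=\{|y|\le r,\ |x|\le r,\ |\eta|\le\epsilon\}/H .
\]
At $\tau=0$ all zeros of \eqref{blown} have $y=0$, and hence $\eta=0$. So the zeros of $\omega_s$ in $\mathcal N$ tend to $o$. By \textbf{(I2)}, their index equals that of \eqref{model}.

\textbf{Step 2: the index of \eqref{model}.} Choose $0<\delta<\epsilon\min|\alpha|$ so small that $|\eta|<\epsilon$ whenever $|\alpha(\eta)|\le\delta$ for all $\alpha$ in some basis $B$. The invertible Hermitian operators of given signature form a connected set, and all Hermitian operators form a convex set. So we can deform each path $\ell_\alpha$, keeping it invertible for $\delta\le|t|\le\epsilon|\alpha|$, to a diagonal path with $|j_\alpha(0)|$ entries of the form
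\[
-\operatorname{sign}(j_\alpha(0))\,(t-t_{\alpha,i}),\qquad|t_{\alpha,i}|<\delta,
\]
and all other entries $\pm1$. No zero reaches $|\eta|=\epsilon$ in this process. Choose the $t_{\alpha,i}$ generically, so that hyperplanes $\alpha(\eta)=t_{\alpha,i}$ with a common point have independent normals. Finally, perturb $\nabla f_0$ inside $|y|<r$ so that its zeros are nondegenerate.

An orbit of zeros now corresponds to a zero of the first component, a basis $B$ with $\vartheta\in\operatorname{cone}B$, and one nonconstant entry $l_\alpha$ for each $\alpha\in B$. Its isotropy group has order $m_B$. In a slice we can take the coordinate $r_\alpha$ of $v$ that belongs to $l_\alpha$ to be real and positive, and we use $\alpha(\eta)$, $\alpha\in B$, as coordinates on $\fp$. The Jacobian is then block diagonal. The remaining coordinates of $v$ are complex and contribute a positive determinant. The pair $(r_\alpha,\alpha(\eta))$ contributes
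\[
\det\begin{pmatrix}0&l_\alpha'\,r_\alpha\\2\alpha(a)r_\alpha&0\end{pmatrix},
\]
which has the sign of $j_\alpha(0)$. The signs of the $y$-blocks add up to $\iota$. By \textbf{(I1)} the index is $\iota\,n(\vartheta)$.
\end{proof}

\subsection{Global continuation}

\begin{theorem}\label{global}
Assume \textbf{(N)} and $R_K\not\equiv0$. Then there is a connected set $\mathcal C\subset(Q^K/\T)\times\fp$ containing $o$ with the following properties.
\begin{enumerate}
\item[\textbf{(i)}] For every $([q],\eta)\in\mathcal C\setminus\{o\}$, the point $(\xi+\eta)_Q(q)$ is a relative equilibrium and $K$ has finite index in $\T_q$.
\item[\textbf{(ii)}] The set $\mathcal C$ is closed in a neighborhood of $o$. Every neighborhood of $o$ contains a connected subset of $\mathcal C$ consisting of $o$ and other points. If the system is real analytic, this subset can be taken to be an arc.
\item[\textbf{(iii)}] Either the relative equilibria in \textbf{(i)} are contained in no compact subset of $P$, or the closure of $\mathcal C$ contains a point $([q],\eta)\neq o$ with $\dim\T_q>\dim K$.
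\item[\textbf{(iv)}] If the nonzero weights of $\ker L(\xi)\cap S^K$ form a basis of the lattice $\Lambda_K$, then $\T_q=K$ on $\mathcal C\setminus\{o\}$ near $o$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ consist of $o$ and the zeros in $M/\T$ of all the $\omega_s$, $s>0$. On $Z$ the parameter $s=|a_Q(q)|^2/\vartheta(a)$ is a continuous function that vanishes only at $o$. The set $Z\setminus\{o\}$ is closed in $M/\T$. By Proposition \ref{index}, $Z\cap\mathcal N\cap\{s\le s_0\}$ is compact for small $s_0$. Hence $Z$ is locally compact. Let $\mathcal C$ be the component of $o$ in $Z$. It satisfies (i) and is closed near $o$.

Suppose that $\mathcal C$ is compact. A compact component of a locally compact Hausdorff space has a compact open neighborhood; let $Y\subset Z$ be one. For small $s$, the level set $Y_s$ is the set of zeros in $\mathcal N$, so it has nonzero index. For large $s$ it is empty. This contradicts \textbf{(I2)}. The same argument applies to the intersection of $Z$ with any open neighborhood of $o$. In the analytic case $Z\setminus\{o\}$ is semianalytic in the slice, and the curve selection lemma gives an arc. This proves (ii).

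If the relative equilibria in (i) lie in a compact set, then $\mathcal C$ is relatively compact by Lemma \ref{bounded}. As it is not compact, it has a limit point outside $(M/\T)\cup\{o\}$. This proves (iii).

In the situation of (iv), the projection of $u$ to $\ker L(\xi)$ has finite isotropy modulo $K$, by Lemma \ref{LS}. So all $k$ weights occur in it, and its isotropy group is $K$.
\end{proof}

\begin{remark}\normalfont
The momentum is arbitrary in Theorem \ref{global}. If $K$ is finite, Lemma \ref{isotropy} shows that $\T_q$ is the full isotropy group in $G$ of the relative equilibrium wherever $\xi+\eta$ is regular. In case (iv), the condition $R_K\not\equiv0$ only says that each of the $k$ weights has a nonzero jump.
\end{remark}

\subsection{A lemma on hyperplane arrangements}
The terms of \eqref{R} can cancel, as in
\[
\frac1{b_1b_2}-\frac1{b_1(b_1+b_2)}-\frac1{b_2(b_1+b_2)}=0 .
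\]
The next lemma will show that this cannot happen at all velocities of $z_e$. The gradient of the function $\psi$ in its proof is a logarithmic form of the Horn--Kapranov map \cite{ka}, and the partition that appears is of the kind found in the theory of dual defective toric varieties \cite{cc,fi}. We argue directly, by the classical count of focal points on a family of lines.

\begin{lemma}\label{arrangement}
Let $\lambda_\nu=\alpha_\nu-t_\nu$ be finitely many affine functions on $\mathbb R^k$, with linear parts $\alpha_\nu$, whose zero sets are distinct hyperplanes. Let $n_\nu$ be nonzero real numbers. Suppose that the hyperplanes include $k$ parallel pairs whose $k$ normal directions are linearly independent. Then
\[
A(y):=\sum_\nu n_\nu\frac{\alpha_\nu\otimes\alpha_\nu}{\lambda_\nu(y)}
\]
is nondegenerate for some $y$.
\end{lemma}

\begin{proof}
Suppose not. Choose a small ball, disjoint from the hyperplanes, on which $A$ has constant rank, and a smooth nowhere vanishing vector field $e(y)\in\ker A(y)$ on it. The form $A$ is the Hessian of $\psi=\sum n_\nu\lambda_\nu\log|\lambda_\nu|$. Along a fiber of $\nabla\psi$, the range of $A$ is the tangent space to the image of $\nabla\psi$ at one point. By symmetry of $A$, the tangent space $\ker A$ of the fiber is then constant. So the fibers are open subsets of affine subspaces, and $A(y+te(y))e(y)=0$ for small $t$. With $\kappa_\nu:=\alpha_\nu(e)/\lambda_\nu$ this reads
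\begin{equation}\label{poles}
\sum_\nu\frac{n_\nu\kappa_\nu}{1+t\kappa_\nu}\,\alpha_\nu=0 .
\end{equation}

Shrink the ball so that each of the functions $\kappa_\nu$ and $\kappa_\nu-\kappa_{\nu'}$ vanishes identically or nowhere. Let $I_0$ be the set of indices with $\kappa_\nu=0$. Divide the other indices into classes $I_1,\dots,I_m$ according to the value of $\kappa_\nu$, and call these values $\theta_1,\dots,\theta_m$. Let $N_i$ be the span of the $\alpha_\nu$, $\nu\in I_i$.

Fix $i\ge1$. Taking residues in \eqref{poles} gives $\sum_{I_i}n_\nu\alpha_\nu=0$, so $I_i$ has at least two elements. The hyperplanes in $I_i$ all pass through $y-e/\theta_i$, so no two are parallel. Thus $\dim N_i\ge2$. Differentiating $\alpha_\nu(e)=\theta_i\lambda_\nu$ gives
\[
\alpha_\nu\circ De=\theta_i\alpha_\nu+\alpha_\nu(e)\,\dd\theta_i/\theta_i,\qquad\nu\in I_i .
\]
Let $e^\circ$ be the annihilator of $e$. The last formula shows that the transpose of $De$ acts on $N_i\cap e^\circ$ as multiplication by $\theta_i$. It vanishes on $N_0\subset e^\circ$. Eigenspaces for distinct eigenvalues are independent, so
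\begin{equation}\label{count}
\dim N_0+\sum_{i=1}^m(\dim N_i-1)\le\dim e^\circ=k-1 .
\end{equation}

Each of the $k$ given pairs either lies in $I_0$ or is split between two other classes. Suppose that $k_0$ pairs lie in $I_0$, and that $I_i$, $i\geq1$, contains $h_i$ of the remaining $2(k-k_0)$ hyperplanes. Then $\dim N_0\ge k_0$ and $\dim N_i\ge\max(2,h_i)\ge1+h_i/2$. So the left side of \eqref{count} is at least $k$, a contradiction.
\end{proof}

\subsection{Bifurcating branches of relative equilibria}
Let $S^+(\xi)$ be the sum of the positive eigenspaces of the $L_\chi(\xi)$, over those $\chi$ whose weight is nonzero and is not a multiple of the restriction to $\fh$ of a root of $G$. If $G=\T$ there are no roots, and every momentum is regular. In general, if the momentum $\mu$ of $z_e$ is regular, we take $\T=G_\mu$; then $H=G_{z_e}$.

For the converse we use the standing hypothesis of \cite{bprt,hm}:
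\begin{center}
\textbf{(H)} \textit{$\dd V_\xi(q_e)=0$ for all $\xi\in\ft$.}
\end{center}
Under \textbf{(H)}, let $\mathcal P_\fl$ be the open set of $\xi\in\ft$ for which $\fl$ is the isotropy algebra in $\fh$ of a vector of $S^+(\xi)$.

\begin{theorem}\label{main}
Let $\fl$ be a proper subspace of $\fh$.

\textbf{(i)} Let $z_e=\xi_Q(q_e)$ be a relative equilibrium with regular momentum such that $L(\xi)$ is nondegenerate on $S^H$. If $\fl$ is the isotropy algebra of a vector of $S^+(\xi)$, then a branch with isotropy algebra $\fl$ emanates from $z_e$. In particular, if $\fh$ acts faithfully on $S^+(\xi)$, there is a branch with finite isotropy. If $G=\T$, the nondegeneracy can be weakened to \textbf{(N)}, and the branch is global in the sense of Theorem \ref{global}.

\textbf{(ii)} Let $G=\T$. Assume \textbf{(H)}, and that $L(\xi)$ is nondegenerate on $S^H$ for at least one $\xi\in\ft$. Consider all simple mechanical $\T$-systems on $Q$ that satisfy \textbf{(H)} and have the given metric at $q_e$ and the given operators $L(\xi)$, $\xi\in\ft$. A point of $\ft\cdot q_e$ is a limit of relative equilibria with isotropy algebra $\fl$ in each of these systems if and only if it lies in the closure of $\mathcal P_\fl\cdot q_e$. In one of these systems no other point of $\ft\cdot q_e$ is such a limit.
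\end{theorem}

\begin{proof}
\textbf{(i)} Among the characters occurring in the given vector, choose $\chi_1,\dots,\chi_k$ whose weights $\alpha_1,\dots,\alpha_k$ form a basis of the annihilator of $\fl$ in $\fh^*$. Put $K:=\bigcap\ker\chi_i$. Then $K$ has Lie algebra $\fl$ and $H/K\cong(S^1)^k$. Adding an element of $\fl$ to a velocity changes nothing on $Q^K$.

\textbf{Step 1: avoiding singular velocities.} If $G=\T$, take $c=0$ and $\mathcal W_c=\varnothing$ and go to Step 2. Otherwise, consider $z_e$ as a relative equilibrium of $\Ham^c$ with velocity $\xi_c:=\xi+c\mu$, and denote the corresponding Hessians by $L^c$. For small $c$, the operator $L^c(\xi_c)$ is still nondegenerate on the $H$-fixed vectors, and each $L^c_{\chi_i}(\xi_c)$ still has a positive eigenvalue.

Let $\Sigma_c\subset\fp$ be the set of $\eta$ for which some $L^c_\alpha(\xi_c+\eta)$, $\alpha\in\Delta_K$, is singular. By Lemma \ref{pencil} it is a finite union of hyperplanes. Let $\mathcal W_c$ be the set of $\eta\in\fp$ for which $\xi_c+\eta+\fl$ contains no regular element. It is the union of the sets $\{\rho(\xi_c+\eta)=0\}$ over the roots $\rho$ that vanish on $\fl$. Since $\mu$ is regular, a given $\eta$ belongs to $\mathcal W_c$ for only finitely many $c$.

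Fix $c'$ with $0\notin\mathcal W_{c'}$. Then $\mathcal F:=\Sigma_{c'}\cup\mathcal W_{c'}$ is a finite union of hyperplanes. We claim that
\begin{equation}\label{fixed}
\Sigma_c\subset\mathcal F\cup\mathcal W_c\qquad\text{for all }c\geq0.
\end{equation}
Let $\eta\in\fh$, and linearize the equation $X_{\Ham^c}(z)=\zeta_P(z)$ at $(z,\zeta)=(z_e,\xi_c+\eta)$. By \eqref{cheeger}, the space of solutions $(\delta z,\delta\zeta)$ is independent of $c$ as a representation of $H$. If $\zeta$ is regular, this space is the direct sum of
\[
\{(\varsigma_P(z_e),[\varsigma,\zeta])\mid\varsigma\in[\fg,\ft]\}\cong[\fg,\ft]
\]
and the space of solutions with $\delta\zeta\in\ft$. For $\chi\ne1$, the $\chi$-isotypic part of the latter has $\delta\zeta=0$, and is isomorphic to $\ker L^c_\chi(\zeta)$ by \eqref{square}. So $\dim\ker L^c_\chi(\xi_c+\eta)$ is the same for all $c$ for which $\xi_c+\eta$ is regular. If $\eta\in\fp\setminus(\mathcal W_c\cup\mathcal W_{c'})$, adding a generic element of $\fl$ makes both $\xi_c+\eta$ and $\xi_{c'}+\eta$ regular. This proves \eqref{fixed}.

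The arrangement $\mathcal F$ has finitely many vertices. Fix a small $c$ such that $\mathcal W_c$ contains none of them and does not contain $0$. From now on all objects refer to $\Ham^c$ and $\xi_c$.

\textbf{Step 2: choice of the bifurcation velocity.} On $\fp$ put
\[
A(y):=\sum_{(\alpha,t)}j_\alpha(t)\frac{\alpha\otimes\alpha}{\alpha(y)-t}.
\]
The sum is over the $\alpha\in\Delta_K$ and $t\in\mathbb R$ for which $j_\alpha(t)\neq0$ and the hyperplane $\{\alpha=t\}$ is not contained in $\mathcal W_c$. Collect the terms that belong to the same hyperplane, and discard the hyperplanes whose total coefficient is zero.

Fix $i$, and choose the signs so that the weights parallel to $\alpha_i$ are positive multiples of it. No hyperplane with this normal lies in $\mathcal W_c$, by the definition of $S^+(\xi)$. Each $\ell_\alpha(t)$ is negative definite for large $|t|$. So if it has nonzero jumps, the first is negative and the last is positive. The path $\ell_{\alpha_i}$ does have nonzero jumps, because it has a positive eigenvalue at $t=0$. Hence, among the hyperplanes with normal $\alpha_i$ that carry a nonzero jump, the first and the last are distinct, and no cancellation occurs on either. By Lemma \ref{arrangement}, $\det A\not\equiv0$.

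In coordinates given by a basis of $\Lambda_K$, the Cauchy--Binet formula reads
\[
\det A(y)=\sum_B\sum_{(t_\alpha)_{\alpha\in B}}m_B^2\prod_{\alpha\in B}\frac{j_\alpha(t_\alpha)}{\alpha(y)-t_\alpha}.
\]
Group the terms by the point $\eta_0$ at which their $k$ hyperplanes meet, and by the lattice $\Lambda=\mathbb ZB$. The factor $m_B^2$ is constant in each group. Choose $\eta_0$ for which some group has nonzero sum, and a minimal lattice $\Lambda$ among the groups at $\eta_0$ with nonzero sum. Let $K'\subset H$ be the common kernel of the characters in $\Lambda$. Then $K'/K$ is finite and $\Lambda_{K'}=\Lambda$.

We have $\eta_0\notin\mathcal W_c$; for non-Abelian $G$ this holds because $\eta_0$ is a vertex of $\mathcal F$ by \eqref{fixed}. So no hyperplane through $\eta_0$ was omitted from $A$. The function $R_{K'}(y-\eta_0)$, formed at the velocity $\xi_c+\eta_0$, is therefore the sum of the groups at $\eta_0$ with lattice contained in $\Lambda$, each divided by its factor $m_B^2$. By minimality exactly one of these is nonzero, so $R_{K'}\not\equiv0$.

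\textbf{Step 3: the branch.} Add an element of $\fl$ to $\xi_c+\eta_0$ to make it regular, and apply Theorem \ref{global} to $K'$ at this velocity. Points close to $z_e$ have Abelian isotropy, since $G_{z_e}=H$. By Lemma \ref{isotropy}, the relative equilibria obtained near $o$ have isotropy algebra $\fl$ in $\fg$. Their classes, together with $[z_e]$, form the required branch. If $G=\T$ we can use all of $\mathcal C$.

\smallskip
\textbf{(ii)} The polynomial $\det L(\xi)|_{S^H}$ is nonzero on a dense subset of $\mathcal P_\fl$. By (i), every point of the closure of $\mathcal P_\fl\cdot q_e$ is a limit of the stated kind.

We construct a system with no other limits. Let $D_\zeta u$ be the $S$-component of $\nabla_u\zeta_Q$. The operator $D_\zeta$ commutes with $H$, and $D_\eta u=\eta\cdot u$ for $\eta\in\fh$. Put
\[
r(\zeta,u):=\langle(L(\zeta)-L(0))u,u\rangle+|D_\zeta u|^2 .
\]
This is quadratic in each argument, and by \eqref{shift} it depends only on $\zeta$ modulo $\fh$. On tangent vectors $(\zeta,\dot u)$ to $\T\times S$ consider the quadratic form
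\[
|\dot u+D_\zeta u|^2+|\zeta_Q(q_e)|^2-r(\zeta,u).
\]
It is invariant under $\T$ and $H$, and is unchanged when $(-\eta,\eta\cdot u)$, $\eta\in\fh$, is added to $(\zeta,\dot u)$. So for small $u$ it defines an invariant Riemannian metric on the tube $\T\times_HS$, equal to the given one at $q_e$. Take the potential $\frac12\langle L(0)u,u\rangle-\frac14|u|^4$, and extend both to $Q$ with an invariant cutoff function. Near $\T\cdot q_e$, the augmented potential of this system is
\[
-\tfrac12|\zeta_Q(q_e)|^2+\tfrac12\langle L(\zeta)u,u\rangle-\tfrac14|u|^4 .
\]
Thus it satisfies \textbf{(H)} and has the given Hessians. Its relative equilibria near the orbit satisfy $L(\zeta)u=|u|^2u$. Those with isotropy algebra $\fl$ therefore have $\zeta\in\mathcal P_\fl$. If a sequence of them converges to $\xi_Q(q_e)$, projection to $\T/H$ shows that $\zeta\to\xi$ modulo $\fh$. So $\xi_Q(q_e)$ lies in the closure of $\mathcal P_\fl\cdot q_e$.
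\end{proof}

\begin{remark}\normalfont
If no vector of $S$ has a nontrivial finite isotropy group in $H$, the branch obtained for $\fl=0$ has trivial isotropy near $z_e$.
\end{remark}

\section{Breaking of the discrete symmetry}\label{discrete}

In this section we assume \textbf{(H)}. The velocity can then be varied in all of $\ft$, and this allows us to prescribe the isotropy group exactly. The group $H$ may be disconnected, or even finite.

\subsection{Transversal velocities}
Let $E:=\ker L(\xi)$. We call $\xi\in\ft$ {\bfi transversal} if every $H$-invariant quadratic form on $E$ is the restriction of $\dd L(\xi)\zeta$ for some $\zeta\in\ft$. We call it {\bfi simple} if, in addition, $E=E_1\oplus\dots\oplus E_m$, $m\ge1$, with pairwise nonisomorphic irreducible summands. In that case the covectors
\[
\gamma_i(\zeta):=\tfrac12\langle(\dd L(\xi)\zeta)e_i,e_i\rangle,\qquad e_i\in E_i,\quad|e_i|=1,
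\]
do not depend on the choice of the $e_i$ and are linearly independent.

\begin{lemma}\label{simple}
Let $\xi$ be simple, let $K$ be the kernel of the action of $H$ on $E$, and let $\mathfrak q\subset\ft$ be a subspace on which the $\gamma_i$ are coordinates. For every small $\tau>0$, the equation $\nabla_uf(u,\xi+\zeta)=0$ has a solution with $u\ne0$, $\zeta\in\mathfrak q$, $|u|+|\zeta|=O(\tau)$, and $H_u=K$. If the weights of the $E_i$ are linearly independent, it can be chosen smooth in $\tau$.
\end{lemma}

\begin{proof}
By \textbf{(H)}, the function
\[
\Psi_\tau(v,\zeta):=\tau^{-2}\big(f(\tau v,\xi+\zeta)-f(0,\xi+\zeta)\big)-\sum_i\gamma_i(\zeta)
\]
on $S\times\mathfrak q$ extends smoothly to $\tau=0$, with $\Psi_0=\frac12\langle L(\xi+\zeta)v,v\rangle-\sum\gamma_i(\zeta)$. The points $(v,0)$ with $v=\sum e_i$, $|e_i|=1$, form a compact manifold $\mathcal M$ of critical points of $\Psi_0$.

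Let $(\delta v,\delta\zeta)$ be in the kernel of the Hessian at such a point. Then $L(\xi)\delta v+(\dd L(\xi)\delta\zeta)v=0$. Pairing with $e_i$ gives $\gamma_i(\delta\zeta)=0$, so $\delta\zeta=0$ and $\delta v\in E$. The remaining equation is $\sum\langle e_i,\delta v\rangle\gamma_i=0$ on $\mathfrak q$, so $\delta v$ is tangent to $\mathcal M$. Thus $\mathcal M$ is a nondegenerate critical manifold.

As in \cite{we}, solve the normal part of the critical point equation by the implicit function theorem. This gives equivariant embeddings $\phi_\tau$ of $\mathcal M$, smooth in $\tau$, that send critical points of $\Psi_\tau\circ\phi_\tau$ to critical points of $\Psi_\tau$. Take a minimum and put $u=\tau v$. All the $E_i$-components of $u$ are nonzero, so $H_u=K$ by Lemma \ref{LS}. If the weights are independent, $H$ acts transitively on $\mathcal M$, and any fixed point of $\mathcal M$ can be used for all $\tau$.
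\end{proof}

Let $\mathcal B_K\subset\ft\cdot q_e$ be the set of limits of relative equilibria $\zeta_Q(q)$ with $\zeta\in\ft$, $q\notin\T\cdot q_e$, and $\T_q=K$. Let $\mathcal D_K$ be the set of $\xi\in\ft$ for which $K$ is the isotropy group of a nonzero vector of $\ker L(\xi)$.

\begin{theorem}\label{exact}
Assume \textbf{(H)}, and let $K$ be a closed subgroup of $H$.
\begin{enumerate}
\item[\textbf{(i)}] $\mathcal B_K\subset\mathcal D_K\cdot q_e$.
\item[\textbf{(ii)}] If $\xi\in\mathcal D_K$ is transversal, then $\xi_Q(q_e)\in\mathcal B_K$, and the velocities can be chosen to tend to $\xi$.
\item[\textbf{(iii)}] Let $G=\T$ and fix the metric. If $\dd^2V(q_e)|_S$ lies outside a nowhere dense semialgebraic set of $H$-invariant quadratic forms, then $\mathcal B_K=\mathcal D_K\cdot q_e$ for all $K$. In particular, for $H\ne\{e\}$, relative equilibria with trivial isotropy then accumulate on $\ft\cdot q_e$ if and only if $H$ acts faithfully on $\ker L(\xi)$ for some $\xi\in\ft$.
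\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{bounded} we may assume that the velocities converge to some $\xi$. Apply Lemma \ref{LS} there. The projection of $u\ne0$ to $\ker L(\xi)$ is nonzero, because $u=0$ is the only solution with projection zero.

(ii) For $\xi'$ near $\xi$, let $\sigma(\xi')$ be the Schur complement on $E$ of the invertible block of $L(\xi')$ on $E^\perp$. Orthogonal projection identifies $\ker L(\xi')$ equivariantly with $\ker\sigma(\xi')$, and identifies the restrictions of $\dd L$ and $\dd\sigma$ to these kernels. By transversality, $\sigma$ is a submersion onto a neighborhood of $0$ in the space of equivariant symmetric operators on $E$. So every nearby $\xi'$ is transversal, and every subrepresentation of $E$ is isomorphic to $\ker L(\xi')$ for some $\xi'$ arbitrarily close to $\xi$. Take the subrepresentation with one irreducible summand for each character occurring in a nonzero vector of $E$ with isotropy $K$. The corresponding $\xi'$ are simple. Apply Lemma \ref{simple} and let $\xi'\to\xi$.

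(iii) The operator $L(\xi)-L(0)$ depends only on the metric, and $L(0)=\dd^2V(q_e)|_S$. The equivariant symmetric operators whose kernel has a given isomorphism type form a submanifold. Its normal space is the space of invariant quadratic forms on the kernel. By the parametric transversality theorem, for almost every $L(0)$ the map $\xi\mapsto L(\xi)$ is transverse to all these submanifolds, that is, every $\xi$ is transversal. The exceptional set is semialgebraic by the Tarski--Seidenberg theorem, and hence nowhere dense.
\end{proof}

\subsection{Comparison with the amended potential criterion}
We recall the hypothesis of \cite[Theorem 5.17]{bprt}. There $H=G_{q_e}\neq\{e\}$ and \textbf{(H)} holds, which implies $\I(q_e)\ft\subset\ft$ \cite[Proposition 5.1]{bprt}. Hence $S=N\oplus[\fg,\ft]\cdot q_e$ with $N=(\fg\cdot q_e)^\perp$. Put $p=\dim H$. Let $U$ be a local section for the $H$-action on the free part of $N$; it has codimension $p$ in $N$.

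Fix $\mu_1=\I(q_e)\xi_1$, where $\xi_1\in\ft$. For $v\in U$ and $\mu_2\in[\fg,\ft]$ one considers
\[
q(\tau)=\Exp(\tau v),\qquad\beta(\tau)=\mu_1+\tau\mu_2+\tau^2\vartheta_1,\qquad\zeta(\tau)=\I(q(\tau))^{-1}\beta(\tau),
\]
with a fixed $\vartheta_1\in\fh$. It is shown in \cite{bprt} that, for the $v$ admitted there, $\zeta$ extends smoothly to $\tau=0$, with $\zeta(0)=\xi_1+\eta(v,\mu_2)$ and $\eta(v,\mu_2)\in\fh$. The differential of the amended potential of $\beta(\tau)$ at $q(\tau)$ equals $\dd V_{\zeta(\tau)}(q(\tau))$. Conditions 1)--3) of that theorem therefore say that the restriction of
\[
\mathcal E(v,\mu_2):=\lim_{\tau\to0}\tau^{-1}\dd V_{\zeta(\tau)}(q(\tau))
\]
to $T_vU\oplus[\fg,\ft]\cdot q_e$ has a nondegenerate zero. Let $\xi$ be the value of $\zeta(0)$ at this zero.

\begin{proposition}
Under these conditions, for all but finitely many $c\geq0$ the velocity $\xi+c\mu_1$ is regular and simple for $\Ham^c$. The kernel $E$ is a sum of $p$ complex lines whose characters form a basis of the character group of $H$, and $\gamma_i|_\fh\ne0$ for all $i$.
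\end{proposition}

\begin{proof}
Let $w$ be the $[\fg,\ft]$-component of $\zeta'(0)$. Equivariance of $\I$ gives $\dd V_\zeta(\varsigma_Q)=-\langle[\beta,\zeta],\varsigma\rangle$. Hence
\[
\mathcal E\cdot\varsigma_Q(q_e)=-\langle[\mu_2,\zeta(0)]+[\mu_1,w],\varsigma\rangle .
\]
Suppose that a root $\rho$ vanishes on both $\mu_1$ and $\xi$. The two components of $\mathcal E$ in its root plane are then multiples of the function $\rho(\zeta(0))$, which vanishes at the given zero. Their differentials are dependent there, contrary to nondegeneracy. So $\xi+c\mu_1$ is regular for all but finitely many $c$. Passing to $\Ham^c$ preserves \textbf{(H)}, adds the constant $\frac c2|\beta|^2$ to the amended potential, and replaces $\zeta$ by $\zeta+c\beta$. It does not change $\mathcal E$. We may thus assume that $\xi$ is regular.

Define $\varsigma\in[\fg,\ft]$ by $[\zeta(0),\varsigma]=w$, and put $u=v+\varsigma_Q(q_e)$. Then $\operatorname{Ad}_{\exp\tau\varsigma}\zeta(\tau)\in\ft+O(\tau^2)$. By equivariance and \textbf{(H)}, $\mathcal E=L(\xi_1+\eta)u$. Differentiating $\I\zeta=\beta$ shows that, for fixed $\eta$, the map $(v,\mu_2)\mapsto u$ is a linear isomorphism of $N\oplus[\fg,\ft]$ onto $S$. At the given zero, $L(\xi)u$ is orthogonal to $T_vU\oplus[\fg,\ft]\cdot q_e$. By invariance it is also orthogonal to $\fh\cdot u$. So $u\in E$. The linearization there is
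\[
\delta\mathcal E=L(\xi)\delta u+(\dd L(\xi)\delta\eta)u ,
\]
and it is injective in $(\delta v,\delta\mu_2)$.

For variations with $\delta v\in T_vU$ and $\delta\eta=0$, the vector $\delta u$ fills a subspace of codimension at most $2p$ in $S$. Hence $\dim E\le2p$. Since $u\in E$ has trivial isotropy, $E$ is a sum of $p$ complex lines with independent weights, whose characters generate the character group. The components $u_i$ of $u$ are all nonzero. Finally, the range of $\delta\mathcal E$ has codimension $p$ in $S$ and is orthogonal to $\fh\cdot u$. If $\gamma_i|_\fh=0$, it would be orthogonal to $u_i$ as well, which is impossible.
\end{proof}

In this situation $H$ is a torus, \textbf{(N)} holds, and $R_{\{e\}}=\pm1/(\alpha_1\cdots\alpha_p)$. So Theorem \ref{global}, including (iv), applies with $K=\{e\}$. Lemma \ref{simple} with $\mathfrak q=\fh$, together with Lemma \ref{isotropy}, also gives a smooth curve with trivial isotropy. The simple crossings persist when $\mu_1$ is varied, so we obtain such a curve for every nearby $\mu_1$, as in \cite{bprt}.

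\section{Sharpness of the hypotheses}\label{examples}

\subsection{The condition on fixed vectors}
Let $S^1$ rotate the second factor of the Euclidean space $Q=\mathbb R\times\mathbb C$, and let $V=\frac13y^3+(1+y)|z|^2$. At the origin, $\fh$ acts faithfully on $S^+(0)=\mathbb C$. But $\partial_yV_\xi=y^2+|z|^2$, so the origin is the only relative equilibrium. Here $\iota=0$.

\subsection{A finite symmetry that does not break}
Let $Q$ be a neighborhood of $S^1\times\{0\}$ in $S^1\times\mathbb C^2$, with coordinates $(\theta,z,w)$. The first factor of $\T=S^1\times S^1$ translates $\theta$, and the second acts on $(z,w)$ with weights $1$ and $2$. Take $V=0$ and the metric
\[
\big(1-|z|^2-|w|^2-\operatorname{Re}(z^2\bar w)\big)\dot\theta^2+|\dot z|^2+|\dot w-3i\dot\theta w|^2 .
\]
For $\xi=(\omega,\eta)$ we have $2V_\xi=-\omega^2+a_1|z|^2+a_2|w|^2+\omega^2\operatorname{Re}(z^2\bar w)$, where
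\[
a_1=(\omega-\eta)(\omega+\eta),\qquad a_2=-4(\omega-\eta)(2\omega-\eta).
\]
At $\xi=(1,1)$ the kernel is $\mathbb C^2$, and $R_{\{e\}}(b)=\frac1b-\frac1{2b}\neq0$. The critical point equations $a_1z+\omega^2\bar zw=0$ and $2a_2w+\omega^2z^2=0$ imply $(2a_1a_2-\omega^4|z|^2)z=0$. Near $(1,1)$ we have $a_1a_2\le0$, so $z=0$ and the isotropy group contains $\mathbb Z_2$. Thus ``finite index'' in Theorem \ref{global}(i) cannot be replaced by equality, and transversality cannot be omitted in Theorem \ref{exact}(ii).

\subsection{The exclusion of roots}
Let $G=SO(3)^3$, let $H=\{(t_1,t_2,t_3)\in\T\mid t_1t_2t_3=1\}$, and let $Q$ be a small neighborhood of the zero section of $G\times_H\mathbb C$, where $H$ acts on $\mathbb C$ by $t_3$. Write the body momenta as $\mu_i=(w_i,m_i)\in\mathbb C\times\mathbb R$, and let $(u,p)\in T^*\mathbb C$. Then $P/G$ is the quotient by $H$ of the set $m_1=m_2=m_3-\operatorname{Im}(\bar up)$. The function
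\[
\Ham=\sum_i|\mu_i|^2+\tfrac12|p|^2-\tfrac12|d|^2+\operatorname{Re}(uw_1w_2),\qquad d:=m_1u-w_3,
\]
is $H$-invariant and, for small $u$, a positive definite quadratic form in the momenta. So it defines a simple mechanical system with $V=0$.

The point $z_e$ given by $w_i=u=p=0$ and $m_i=m>0$ is a relative equilibrium with regular momentum, and $S^H=0$. One of its velocities is $\xi=(m,m,4m)$. For $i=1,2$, the Hessian on the $i$th root plane is a positive multiple of $\xi_i(m-\xi_i/2)>0$. Hence $\fh$ acts faithfully on the full positive eigenspace of $L(\xi)$. We show that nevertheless no relative equilibrium near $z_e$ has finite isotropy.

A relative equilibrium is a critical point of $\Ham-\sum\lambda_im_i+\lambda_3\operatorname{Im}(\bar up)$ at fixed $|\mu_1|,|\mu_2|,|\mu_3|$, for some $\lambda$ with $\lambda_1+\lambda_2+\lambda_3=0$. Put $\kappa=\lambda_3/m_3$. The equations for $p$, $w_3$, and $u$ give
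\[
p=-i\lambda_3u,\qquad d=-\kappa w_3,\qquad m_1u=(1-\kappa)w_3,\qquad\bar w_1\bar w_2=-\kappa bw_3,
\]
where $b:=m_1-\kappa(1-\kappa)m_3^2/m_1$. Near $z_e$ we have $b\geq m_1/2$. With $\Theta:=\kappa(1-\kappa)|w_3|^2/m_1$, the equations for $w_1$ and $w_2$ are
\[
\bar u\bar w_2+(\lambda_1-\Theta)w_1/m_1=0,\qquad\bar u\bar w_1+\lambda_2w_2/m_2=0 .
\]
If the isotropy is finite, at least two of the $w_i$ are nonzero. The equations then force all three to be nonzero, and $\kappa\ne0$. Therefore
\[
\lambda_1=\Theta+m_1b\,\Theta/|w_1|^2,\qquad\lambda_2=m_2b\,\Theta/|w_2|^2,\qquad\lambda_3=\kappa m_3 .
\]
If $\kappa\le1$, then $\lambda_1$ and $\lambda_2$ vanish or have the sign of $\lambda_3\neq0$. If $\kappa>1$, then $|\Theta|\le|w_1w_2|^2/(m_1b^2)$, so $\lambda_1$ and $\lambda_2$ are small while $\lambda_3>m_3$. Both cases contradict $\sum\lambda_i=0$. So Theorem \ref{main}(i) becomes false if weights proportional to roots are admitted in $S^+(\xi)$.

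\end{document}
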